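\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\WF}{WF}

\title[The singular set is negligible]{A short proof that the singular set of a nonpositively curved surface is negligible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof that the singular set of the geodesic flow on a closed nonpositively curved surface of genus at least two has zero Liouville measure. This theorem of Rodriguez Hertz, Rodriguez Hertz and Wu contains Lefeuvre's result that the indicator function of this set lies in $H^{5/8-}_xH^{-13/16}_\theta$. We approximate the indicator by an explicit smooth function, built from integrals of the curvature along geodesics, and estimate two of its first derivatives. The argument needs only Fourier series on the circle and the Jacobi equation.
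\end{abstract}

\maketitle

\section{Introduction}

\subsection{The singular set in nonpositive curvature}
Throughout, $(M,g)$ is a smooth closed connected oriented surface with Gaussian curvature $K\le 0$. We write $\pi:SM\to M$ for its unit tangent bundle, $\varphi_t$ for the geodesic flow and $\mu$ for the Liouville probability measure. The \emph{singular set}
\[
\Lambda:=\{v\in SM ~:~ K(\pi(\varphi_t v))=0 \text{ for all } t\in\R\}
\]
is closed and invariant under the flow.

\subsubsection{Background}
In genus $\ge2$, Pesin \cite{Pes77} proved that the flow is ergodic on $SM\setminus\Lambda$. Whether $\mu(\Lambda)=0$ then remained open for almost fifty years. Wu \cite{Wu15} answered the question when $\{K<0\}$ has finitely many components, and Liu and Liu \cite{LL26} when $K$ vanishes to infinite order only on a set of zero area.

With no extra hypothesis, Lefeuvre \cite[Theorem 1.2]{Lef26} showed that $\one_\Lambda$ lies in $H^{5/8-}_xH^{-13/16}_\theta(SM)$. Here $H^s_xH^t_\theta(SM)$ is the completion of $C^\infty(SM)$ for a norm counting $s$ horizontal and $t$ vertical derivatives, and $5/8-$ stands for every $s<5/8$. His proof combines a semiclassical radial estimate, the FBI transform, a velocity averaging theorem and interpolation.

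Shortly afterwards, F.~Rodriguez Hertz, J.~Rodriguez Hertz and Wu \cite{RRW26} proved that $\mu(\Lambda)=0$. They smooth the Fourier modes of $\one_\Lambda$ with the horizontal heat semigroup. This destroys invariance under the flow, and their main work is to control the resulting commutators. They do so with Duhamel's formula and weighted heat estimates, which come from Kannai's heat--wave formula and finite propagation speed.

\subsubsection{Main result}
Our purpose is a simpler proof of both results.

\begin{theorem}\label{theorem}
If $M$ has genus $\ge 2$, then $\mu(\Lambda)=0$. Consequently, $\one_\Lambda$ belongs to $H^s_xH^t_\theta(SM)$ for all $s,t\in\R$, and in particular
\[
\one_\Lambda\in H^{5/8-}_xH^{-13/16}_\theta(SM).
\]
\end{theorem}

The proof uses no pseudodifferential operators, no heat or wave equation and no Pesin theory. It takes nothing from \cite{Lef26} or \cite{RRW26} as a black box.

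\subsubsection{Consequences}
Lefeuvre also treats arbitrary invariant functions, both in the spaces above and microlocally \cite[Theorem 1.5]{Lef26}. Like him, we pass to such functions through Pesin's theorem. Let $\V^*\subset T^*(SM)$ be the annihilator of the horizontal plane field.

\begin{corollary}\label{corollary}
Let $u\in L^2(SM)$ be invariant under the geodesic flow. In genus $\ge2$, $u$ is almost everywhere constant, so it lies in every $H^s_xH^t_\theta(SM)$. In any genus, $Au$ is smooth for every $A\in\Psi^0(SM)$ with $\WF(A)\cap\V^*=\emptyset$.
\end{corollary}

\subsection{Smooth approximation of the indicator function}
Let $X$ be the geodesic vector field and $H$ the unit horizontal field orthogonal to it (see \S\ref{ssection:frame}). Put $\kappa:=-K\circ\pi\ge0$. For $T>0$, define three smooth functions on $SM$:
\begin{equation}\label{equation:def}
F_T:=2T\int_{-T}^{T}\kappa\circ\varphi_s\,ds,\qquad
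f_T:=e^{-2F_T},\qquad
w_T:=\frac1{2T}\int_{-T}^{T}f_T\circ\varphi_t\,dt.
\end{equation}
The key statement is the following. Norms without a subscript are those of $L^2(SM,\mu)$.

\begin{proposition}\label{proposition:approximation}
There are a constant $L>0$ and numbers $\eps_T$, tending to $0$ as $T\to\infty$, such that
\[
\|w_T-\one_\Lambda\|\le\eps_T,\qquad \|Xw_T\|\le\eps_T/T,\qquad \|Hw_T\|\le 2LT.
\]
\end{proposition}

\subsection{Idea of proof}
In nonpositive curvature, the product $\|Xu\|\,\|Hu\|$ controls the gradient of the fiber average of $u$ (Lemma \ref{lemma:averaging}). For $u=w_T$ this product tends to zero. Hence the fiber average of $\one_\Lambda$ is constant, and it vanishes where $K<0$.

The bound on $Xw_T$ comes from the time average. For the bound on $Hw_T$, consider a geodesic segment of length about $T$ on which $T\int|K|\lesssim1$; the weight $e^{-2F_T}$ suppresses all others. The Jacobi field generated by $H$ stays bounded along such a segment. Moreover $|dK|\lesssim|K|^{1/2}$ because $K$ has a sign, so $\int|dK|\lesssim1$ by Cauchy--Schwarz. Thus $T\int|K|$ varies at rate $O(T)$ in the direction $H$.

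Several ingredients come from earlier work. The Fourier calculus is that of Guillemin and Kazhdan \cite{GK80}, and it was applied to $\one_\Lambda$ in \cite{Lef26}. The plan of showing that the fiber average is constant, and the use of the quadratic vanishing of $K$, are those of \cite{RRW26}. For flat cone surfaces, Lemma \ref{lemma:averaging} appears with the same telescoping proof in OpenAI's paper on triangular billiards \cite[\S4]{OAI26}, which builds on Forni and Moll \cite{FM25}; the curvature only adds a term of favorable sign. Averaging a cutoff along long orbit segments is also used in \cite[\S5]{OAI26}, together with a spatial convolution. What we believe to be new is the choice \eqref{equation:def} and the bound on $Hw_T$. They remove the need for a smoothing operator, and with it all the commutator estimates.

\subsection{Organization of the paper}
Standard formulas are collected in \S\ref{section:preliminaries}. The two estimates are proved in \S\ref{section:estimates} and combined in \S\ref{section:conclusion}.

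\section{Geometric and dynamical preliminaries}\label{section:preliminaries}

The material of this section is classical; see \cite{GK80,Pat99}.

\subsection{Geometry on the unit tangent bundle}\label{ssection:frame}
Let $V$ generate the rotations $R_\theta$ of the fibers of $SM$, and let $H:=[V,X]$. The fields $X,H,V$ preserve $\mu$ and satisfy
\begin{equation}\label{equation:brackets}
[V,X]=H,\qquad [V,H]=-X,\qquad [X,H]=KV.
\end{equation}
At $v\in SM$, the fields $X$ and $H$ project to the orthonormal vectors $v$ and $R_{\pi/2}v$. We normalize the area of $M$ to be $1$ and identify functions on $M$ with their pullbacks to $SM$.

\subsection{Dynamics on the unit tangent bundle}
Fix $v\in SM$ and let $j$ solve the Jacobi equation
\begin{equation}\label{equation:jacobi}
j''(s)=\kappa(\varphi_sv)\,j(s),\qquad j(0)=1,\quad j'(0)=0.
\end{equation}
Then $d\varphi_s(H(v))=j(s)H(\varphi_sv)+j'(s)V(\varphi_sv)$. Since $V\kappa=0$, this gives
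\begin{equation}\label{equation:chain}
H(\kappa\circ\varphi_s)(v)=j(s)\,(H\kappa)(\varphi_sv).
\end{equation}

\subsection{Fourier decomposition}
The Fourier modes of $u\in C^\infty(SM)$ are
\[
u_k:=\frac1{2\pi}\int_0^{2\pi}e^{-ik\theta}\,u\circ R_\theta\,d\theta,\qquad k\in\Z.
\]
They satisfy $Vu_k=iku_k$ and $\sum_k\|u_k\|^2=\|u\|^2$. The mode $u_0$ is the fiber average of $u$, which we also denote by $\pi_*u$.

Set $\eta_\pm:=\frac12(X\mp iH)$, so that $\eta_\pm^*=-\eta_\mp$. By \eqref{equation:brackets}, $[V,\eta_\pm]=\pm i\eta_\pm$ and $[\eta_+,\eta_-]=\frac i2KV$. The first relation says that $\eta_\pm$ shifts the degree of a mode by $\pm1$. Hence
\begin{equation}\label{equation:modes}
(Xu)_k=\eta_+u_{k-1}+\eta_-u_{k+1},\qquad (Hu)_k=i(\eta_+u_{k-1}-\eta_-u_{k+1}).
\end{equation}
The second relation gives, for $k\ge0$,
\begin{equation}\label{equation:gk}
\|\eta_+u_k\|^2-\|\eta_-u_k\|^2=\langle[\eta_+,\eta_-]u_k,u_k\rangle=\frac k2\int_{SM}\kappa\,|u_k|^2\,d\mu\ge0.
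\end{equation}

\section{Averaging and approximation estimates}\label{section:estimates}

\subsection{Averaging estimate}

\begin{lemma}\label{lemma:averaging}
Every real-valued $u\in C^\infty(SM)$ satisfies
\[
\|d(\pi_*u)\|_{L^2(M)}^2\le4\,\|Xu\|\,\|Hu\|.
\]
\end{lemma}

\begin{proof}
Let $k\ge1$. Use \eqref{equation:gk}, then $\|a\|^2-\|b\|^2\le\|a+b\|\,\|a-b\|$ and \eqref{equation:modes}:
\[
\|\eta_+u_{k-1}\|^2-\|\eta_+u_{k+1}\|^2\le\|\eta_+u_{k-1}\|^2-\|\eta_-u_{k+1}\|^2\le\|(Xu)_k\|\,\|(Hu)_k\|.
\]
Sum over $k=1,3,\dots,2n-1$. The left side telescopes, so Cauchy--Schwarz and Parseval give
\[
\|\eta_+u_0\|^2-\|\eta_+u_{2n}\|^2\le\|Xu\|\,\|Hu\|.
\]
Now $\eta_+u_{2n}$ is the mode of degree $2n+1$ of $\eta_+u$, so it tends to $0$ in $L^2$ as $n\to\infty$. Finally, $u_0$ is real, so $4|\eta_+u_0|^2=(Xu_0)^2+(Hu_0)^2=|du_0|^2$.
\end{proof}

\subsection{Approximation estimate}
We first recall Glaeser's inequality \cite{Gla63}. Choose $L>0$ with $|H^2\kappa|\le L^2/2$ on $SM$. Taylor's formula along the flow of $H$ gives
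\[
0\le\kappa(e^{rH}v)\le\kappa(v)+r\,H\kappa(v)+L^2r^2/4\qquad\text{for all }r\in\R.
\]
The quadratic polynomial on the right therefore has nonpositive discriminant, that is,
\begin{equation}\label{equation:glaeser}
|H\kappa|\le L\sqrt\kappa.
\end{equation}

\begin{proof}[Proof of Proposition \ref{proposition:approximation}]
\emph{The first two bounds.} On $\Lambda$ we have $F_T=0$. If $v\notin\Lambda$, then $\kappa(\varphi_sv)>0$ on some interval of times $s$, so $F_T(v)\to\infty$. Thus $f_T\to\one_\Lambda$ pointwise, with $0<f_T\le1$. By dominated convergence,
\[
\eps_T:=\|f_T-\one_\Lambda\|\longrightarrow0.
\]
Since $\Lambda$ and $\mu$ are invariant, $\|f_T\circ\varphi_t-\one_\Lambda\|=\eps_T$ for every $t$. It follows that $\|w_T-\one_\Lambda\|\le\eps_T$ and
\[
\|Xw_T\|=\frac1{2T}\,\|f_T\circ\varphi_T-f_T\circ\varphi_{-T}\|\le\frac{\eps_T}{T}.
\]

\emph{The third bound.} Fix $v\in SM$ and $t\in[-T,T]$. The interval $I:=[t-T,t+T]$ has length $2T$ and contains $0$. Write
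\[
F:=F_T(\varphi_tv)=2T\int_I\kappa(\varphi_sv)\,ds.
\]
The solution of \eqref{equation:jacobi} satisfies
\[
j(s)=1+\int_0^s(s-r)\,\kappa(\varphi_rv)\,j(r)\,dr.
\]
For $s\in I$, the variable $r$ stays in $I$ and $|s-r|\le2T$. Gr\"onwall's inequality, applied on each side of $0$, gives $|j|\le e^F$ on $I$. By \eqref{equation:chain}, \eqref{equation:glaeser} and Cauchy--Schwarz,
\begin{equation}\label{equation:horizontal}
\begin{split}
|H(F_T\circ\varphi_t)(v)|&=2T\left|\int_Ij(s)\,(H\kappa)(\varphi_sv)\,ds\right|\\
&\le2LTe^F\int_I\sqrt{\kappa(\varphi_sv)}\,ds\le2LTe^F\sqrt F.
\end{split}
\end{equation}
Since $f_T=e^{-2F_T}$ and $\sqrt F\,e^{-F}\le1/2$, we obtain
\[
|H(f_T\circ\varphi_t)(v)|\le4LT\sqrt F\,e^{-F}\le2LT.
\]
Averaging over $t\in[-T,T]$ gives $|Hw_T|\le2LT$ everywhere.
\end{proof}

\section{Measure of the singular set}\label{section:conclusion}

\subsection{End of proof}

\begin{proof}[Proof of Theorem \ref{theorem}]
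By Lemma \ref{lemma:averaging} and Proposition \ref{proposition:approximation},
\[
\|d(\pi_*w_T)\|^2_{L^2(M)}\le8L\eps_T\longrightarrow0,\qquad
\|\pi_*w_T-\pi_*\one_\Lambda\|_{L^2(M)}\le\eps_T\longrightarrow0.
\]
Hence $d(\pi_*\one_\Lambda)=0$ in the sense of distributions. As $M$ is connected, $\pi_*\one_\Lambda$ is almost everywhere equal to its mean, which is $\mu(\Lambda)$. But $\pi_*\one_\Lambda$ vanishes on the open set $\{K<0\}$, and this set is nonempty by Gauss--Bonnet. So $\mu(\Lambda)=0$. Thus $\one_\Lambda$ is the zero element of $L^2(SM)$, and it belongs to every $H^s_xH^t_\theta(SM)$.
\end{proof}

\begin{remark}
The argument also gives $\mu(\Lambda)=0$ for the $C^{3+\mathrm{Lip}}$ metrics considered in \cite{RRW26}. For these, $X$ and $H$ are $C^2$ and $w_T$ is $C^1$. The proof of Lemma \ref{lemma:averaging} is valid for $C^2$ functions, and the inequality extends to $C^1$ functions by density. The proof of \eqref{equation:glaeser} needs only that $H\kappa$ be Lipschitz. Nothing else changes.
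\end{remark}

\subsection{Invariant functions}
We use Pesin's theorem in the following form: on a smooth closed connected oriented surface of genus $\ge2$ with $K\le0$, every flow-invariant measurable function is $\mu$-almost everywhere constant on $SM\setminus\Lambda$. See \cite{Pes77} or \cite[Chapter 10]{BP13}.

\begin{proof}[Proof of Corollary \ref{corollary}]
In genus $\ge2$, Pesin's theorem and Theorem \ref{theorem} show that $u$ is almost everywhere constant, and both claims follow. Otherwise, Gauss--Bonnet forces $M$ to be a flat torus $\R^2/\Gamma$. Expand $u=\sum_{m\in\Gamma^*}c_m(\theta)e^{2\pi i\,m\cdot x}$. The equation $Xu=0$ reads $(m_1\cos\theta+m_2\sin\theta)\,c_m(\theta)=0$, so $c_m=0$ almost everywhere for $m\ne0$. Therefore $u$ depends on $\theta$ alone and $\WF(u)\subset\V^*$. It follows that $\WF(Au)\subset\WF(A)\cap\V^*=\emptyset$.
\end{proof}

\end{document}
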